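# The Canuto–Quarteroni estimate on general domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_N$ be the $L^2(\Omega)$-orthogonal projection onto polynomials of total degree at most $N$. The estimate $\|u-S_Nu\|_{H^r}\le CN^{2r-1/2-l}\|u\|_{H^l}$ and the optimal estimate for the trace of $u-S_Nu$ were known on a few domains with classical orthogonal polynomials. We prove both on every domain that is star-shaped with respect to a ball and on every $C^{1,1}$ domain. They are sharp on each such domain for all $1\le r\le l$. On an arbitrary Lipschitz domain they hold in mean square over the degree, but they can fail for infinitely many individual degrees. On the ball we obtain the sharp exponent in Dunkl–Sobolev norms for every finite reflection group. This contains a sharpness conjecture of Figueroa.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain with outer normal $\nu$. Write $\|\cdot\|$, $\|\cdot\|_m$ and $\|\cdot\|_\partial$ for the norms of $L^2(\Omega)$, $H^m(\Omega)$ and $L^2(\partial\Omega)$. Let $\Pi_N$ be the space of polynomials of total degree at most $N$, and let $S_N$ be the orthogonal projection of $L^2(\Omega)$ onto it. For integers $N\ge1$ and $1\le r\le l$, put
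$$
\mathcal E_N(l,r)=\sup_{\|u\|_l=1}\|u-S_Nu\|_r,\qquad
\mathcal T_N(l)=\sup_{\|u\|_l=1}\|u-S_Nu\|_\partial .
$$
The Jackson and Markov inequalities give
$$
\mathcal E_N(l,r)\le CN^{2r-l},\qquad \mathcal T_N(l)\le CN^{1-l}. \tag{1.1}
$$
On special domains one gains half a power:
$$
\mathcal E_N(l,r)\le CN^{2r-1/2-l},\qquad \mathcal T_N(l)\le CN^{1/2-l}. \tag{1.2}
$$
These are basic estimates in the analysis of spectral and $hp$ finite element methods.

### Previous results

* Canuto and Quarteroni [CQ] proved the Sobolev estimate in (1.2) on intervals and, for tensor-product polynomials, on cubes. Xu [X] treated Jacobi weights on an interval.
* Figueroa proved it on the disk [F1] and on the ball [F2]. Benavides and Figueroa [BF] extended this to Dunkl–Sobolev norms for the group $\mathbb Z_2^d$. They proposed other reflection groups and other domains as further problems.
* The trace estimate is due to Houston, Schwab and Süli [HSS] for cubes and to Chernov [Ch] for simplices. Melenk and Wurzer [MW] proved a multiplicative form on triangles and tetrahedra. On those elements Egger and Waluga [EW] deduced $\mathcal E_N(1,1)\le CN^{1/2}$.
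* The Sobolev exponent was known to be sharp for $r=1$ on the interval and the disk [F1, F2], for $r=l$ on the interval [X], and for $r=l=1$ on the ball [BF]. Figueroa [F1] conjectured sharpness for all $r\le l$ on the disk with weight $(1-|x|^2)^\alpha$.

All these proofs use the special structure of classical orthogonal polynomials. To my knowledge, nothing better than (1.1) was known for a general convex polygon or a general smooth domain. Such shapes are the elements of polytopal and curved discontinuous Galerkin methods [CDGH, CDG].

### New results

We consider two classes of domains.

* **(S)** $\Omega$ is star-shaped with respect to every point of some ball. This includes all bounded convex domains.
* **(C)** $\partial\Omega$ is of class $C^{1,1}$. The shape and topology are arbitrary.

**Theorem 1.** *Assume (S) or (C), and let $1\le r\le l$.*

*(a) Both estimates (1.2) hold. Moreover, with $C$ independent of $N$ and $u$,*
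$$
\|u-S_Nu\|_\partial^2\le C\,\|u-S_Nu\|\,\|u\|_1. \tag{1.3}
$$

*(b) Both exponents are sharp: $\mathcal T_N(l)\asymp N^{1/2-l}$, and*
$$\limsup_{N\to\infty}N^{l+1/2-2r}\mathcal E_N(l,r)>0.$$

*(c) If in addition $\Omega$ is convex, or $\partial\Omega$ is $C^{1,1}$ near at least one point, then $\mathcal E_N(l,r)\asymp N^{2r-1/2-l}$ for all $N$.*

Some geometric hypothesis is necessary, although the estimates always hold on average.

**Theorem 2.** *(a) On every bounded Lipschitz domain, for $1\le r\le l$ and $u\in H^l(\Omega)$,*
$$
\frac1N\sum_{n=N}^{2N}\|u-S_nu\|_r^2\le CN^{4r-1-2l}\|u\|_l^2,\qquad
\frac1N\sum_{n=N}^{2N}\|u-S_nu\|_\partial^2\le CN^{1-2l}\|u\|_l^2 .
$$

*(b) For every $l\ge1$ and $\varepsilon>0$ there is a bounded Lipschitz domain in $\mathbb R^6$ such that, for infinitely many $N$ and all $1\le r\le l$,*
$$
\mathcal E_N(l,r)\ge N^{2r-l-\varepsilon},\qquad \mathcal T_N(l)\ge N^{1-l-\varepsilon}.
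$$
*Thus the exponents in (1.1) are best possible in the class of all Lipschitz domains.*

For the last theorem, fix a finite reflection group with positive roots $v$, reflections $\sigma_v$ and invariant multiplicities $\kappa_v\ge0$. For $\mathbb Z_2^d$ we allow $\kappa_v>-1/2$, as in [BF]. On the unit ball define
$$
w_\alpha=(1-|x|^2)^\alpha\prod_v|v\cdot x|^{2\kappa_v},\qquad
D_jf=\partial_jf+\sum_v\kappa_vv_j\frac{f-f\circ\sigma_v}{v\cdot x}.
$$
The Dunkl–Sobolev space of order $m$ is the completion of the polynomials in the norm $\big(\sum_{|a|\le m}\|D^af\|_{L^2(w_\alpha)}^2\big)^{1/2}$.

**Theorem 3.** *Let $\alpha>-1$, and define $\mathcal E_N(l,r)$ using these spaces and the $L^2(w_\alpha)$ projection. For all $1\le r\le l$,*
$$
0<\limsup_{N\to\infty}N^{l+1/2-2r}\,\mathcal E_N(l,r)<\infty .
$$

This proves Figueroa's conjecture. It also shows that the main theorems of [F2] and [BF] are sharp for all values of their parameters.

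I do not know whether (1.2) can fail on a Lipschitz domain of dimension $2$ to $5$, or on a polytope that is not star-shaped.

### Method

The trace estimate follows once we have an operator that preserves $\Pi_N$ and acts like a derivative transversal to $\partial\Omega$. Under (S), the Euler operator $E=x\cdot\nabla$ does this. Under (C), we show that the constant-coefficient operator $\sqrt{k^2+\Delta}$, with $k\asymp N$, agrees on $\Pi_N$ with the outward normal derivative up to an error of norm $O(N)$. The lower bounds come from smoothing an orthogonal polynomial without changing its leading part. The counterexample is a wedge that twists around its edge.

Constants $c,C>0$ are independent of the degree and of the functions involved. Auxiliary letters are local to each section.

## 2. Preliminaries and proof of Theorem 2(a)

Let $V_n=\Pi_n\ominus\Pi_{n-1}$, and let $P_n=S_n-S_{n-1}$ be the projection onto $V_n$. We use two standard facts about Lipschitz domains.

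**Jackson's inequality.** For $u\in H^l$ there is $u_N\in\Pi_N$ with
$$
\|u-u_N\|_j\le CN^{j-l}\|u\|_l\qquad(0\le j\le l). \tag{2.1}
$$
This follows by extending $u$ to a cube; see [CHQZ, Ch. 5]. In particular $\|u-S_Nu\|\le CN^{-l}\|u\|_l$.

**Markov's inequality.** For $q\in\Pi_N$,
$$
\|q\|_1\le CN^2\|q\|,\qquad \|q\|_\partial\le CN\|q\|. \tag{2.2}
$$
See [G] for the first inequality. The second follows from $\|q\|_\partial^2\le C\|q\|\|q\|_1$.

The divergence theorem gives
$$
\int_{\partial\Omega}f^2\,x\cdot\nu=d\|f\|^2+2\langle Ef,f\rangle . \tag{2.3}
$$
If $p\in V_n$, then $Ep-np\in\Pi_{n-1}$, and so
$$
\int_{\partial\Omega}p^2\,x\cdot\nu=(2n+d)\|p\|^2 . \tag{2.4}
$$
A weighted version of (2.4) on the ball appears in [F2].

The following passage from traces to derivatives is the argument of [EW].

**Lemma 4.** *Write $e_N(u)=u-S_Nu$. For $r\ge1$,*
$$
\|e_N(u)\|_r\le\|e_N(u)\|+\sum_j\|e_N(\partial_ju)\|_{r-1}+CN^{2r-1}\|e_N(u)\|_\partial .
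$$

*Proof.* Put $e=e_N(u)$. Then
$$
\partial_je=e_N(\partial_ju)+S_N\partial_je. \tag{2.5}
$$
Since $e\perp\Pi_N$, we have $\langle\partial_je,q\rangle=\int_{\partial\Omega}eq\nu_j$ for $q\in\Pi_N$. By (2.2), $\|S_N\partial_je\|\le CN\|e\|_\partial$. Now apply Markov's inequality $r-1$ times. ∎

By induction on $r$, the trace estimate for all $l$ implies the Sobolev estimate. This applies both to (1.2) and to Theorem 2(a).

**Proof of Theorem 2(a).** A partition of unity gives a continuous vector field uniformly transversal to $\partial\Omega$. By uniform approximation there is a polynomial field $X$, of degree $m$ say, with $X\cdot\nu\ge1$ almost everywhere. Put $L=X\cdot\nabla$.

Normalize $\|u\|_l=1$ and replace $u$ by $u-u_N$. This leaves $e_n=u-S_nu$ unchanged for $n\ge N$, and now $\|u\|\le CN^{-l}$ and $\|u\|_1\le CN^{1-l}$. The divergence theorem gives
$$
\|e_n\|_\partial^2\le C\|u\|\|u\|_1+2|\langle LS_nu,e_n\rangle| .
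$$
Since $L\Pi_j\subset\Pi_{j+m}$, Markov's inequality gives, for $N\le n\le2N$,
$$
|\langle LS_nu,e_n\rangle|=|\langle L(S_n-S_{n-m})u,\,(S_{n+m}-S_n)u\rangle|\le CN^2\sum_{|j-n|\le m}\|P_ju\|^2 .
$$
The average of the right side over $n$ is at most $CN\|u\|^2\le CN^{1-2l}$. ∎

## 3. Theorem 1(a) for star-shaped domains

Translate so that $\Omega\subset B(0,R)$ is star-shaped with respect to $B(0,\rho)$. Then $x\cdot\nu\ge\rho$ almost everywhere. Put $e=u-S_Nu$. Because $ES_Nu\in\Pi_N$, we have $\langle Ee,e\rangle=\langle Eu,e\rangle$. Hence (2.3) gives
$$
\rho\,\|e\|_\partial^2\le d\,\|e\|^2+2R\,\|e\|\,\|\nabla u\| . \tag{3.1}
$$
This proves (1.3). Then (1.2) follows from (2.1) and Lemma 4. For a polytope, the constants in (3.1) do not depend on the number or size of the faces.

From (2.4) we also obtain
$$
\|p\|_\partial\le C\sqrt n\,\|p\|\qquad(p\in V_n,\ n\ge1). \tag{3.2}
$$

## 4. Theorem 1(a) for $C^{1,1}$ domains

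The distance to $\partial\Omega$ is $C^{1,1}$ near $\partial\Omega$. Truncating it smoothly gives $\varrho\in C^{1,1}(\overline\Omega)$ that is positive in $\Omega$, satisfies $|\nabla\varrho|\le1$, and equals the distance in a collar of the boundary. Put
$$
X=-\nabla\varrho,\qquad L=X\cdot\nabla,\qquad W=\frac{N^2}{(1+N^2\varrho)^2},
$$
$$
\Gamma(v)=N^2v^2+\big(|\nabla v|^2-(Lv)^2\big)+(\varrho+N^{-2})|\nabla v|^2 .
$$
Thus $X=\nu$ on $\partial\Omega$, and all three terms of $\Gamma$ are nonnegative.

### 4.1 A weighted Bernstein inequality

**Lemma 5.** *For $v\in\Pi_N$,*
$$
\int_\Omega\Gamma(v)\le CN^2\|v\|^2,\qquad
\int_\Omega\Gamma(v)W+\int_{\partial\Omega}\Gamma(v)\le CN^2\int_\Omega v^2(1+W).
$$

The first inequality is of the kind proved by Dai and Prymak [DP] on $C^2$ domains. We borrow their use of inscribed parabolas.

*Proof. Step 1: a local inequality.* Fix $a>0$, and write points of $Q=[-a,a]^d$ as $\zeta=(\xi,s)\in\mathbb R^{d-1}\times\mathbb R$. We claim that for $G\in\Pi_{2N}$, $\zeta_0\in\frac12Q$, $j\le2$ and every $M$,
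$$
|\nabla^jG(\zeta_0)|^2\le C_MN^{d+2j}\int_Q\frac{G(\zeta)^2\min(1,N|s|)}{(1+N|\zeta-\zeta_0|)^{M}}\,d\zeta . \tag{4.1}
$$
Substitute $\zeta_i=a\sin\theta_i$, and let $\theta_0\in[-\pi/6,\pi/6]^d$ correspond to $\zeta_0$. Consider
$$
H(\theta)=G(\zeta)\prod_i\left(\frac{\sin(N(\theta_i-\theta_{0,i})/2)}{N\sin((\theta_i-\theta_{0,i})/2)}\right)^{2m}.
$$
This is a trigonometric polynomial of degree $O(N)$, and $|H|\le C|G|(1+N|\zeta-\zeta_0|)^{-2m}$. By Bernstein's inequality, $|\nabla^jG(\zeta_0)|\le CN^j\|H\|_\infty$.

Bernstein's inequality also shows that $|H|\ge\frac12\|H\|_\infty$ on a cube of side $c/N$. Choose a subcube of comparable size on which all $|\sin\theta_i|$ and $|\cos\theta_i|$ are at least $c/N$. On it, $\min(1,N|s|)\ge c$. Also $|\cos\theta_i|^{-1}\le C(1+N|\zeta-\zeta_0|)$ there, because $|\cos\theta_i|<1/2$ forces $|\zeta-\zeta_0|\ge c$. Integrate $H^2$ over the subcube, change variables to $\zeta$, and take $m$ large. This gives (4.1).

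*Step 2: the interior.* Apply (4.1) to translates of $v$ and integrate. On any fixed compact subset of $\Omega$ we get $\int|\nabla v|^2\le CN^2\|v\|^2$. The weight $W$ is bounded there.

*Step 3: the boundary.* In each of finitely many charts, $\Omega=\{y>\phi(x)\}$ with $x\in\mathbb R^{d-1}$ and $|\nabla^2\phi|\le A$. Use the coordinates $(x,t)$ defined by $y=\phi(x)+t^2$, $t\ge0$. The volume element is $2t\,dt\,dx$. Moreover $\varrho\asymp t^2$ and $W\asymp N^2(1+Nt)^{-4}$.

Take $a$ small, fix $(x_0,t_0)$ with $t_0\le a/2$, and put
$$
G(\xi,s)=v\big(x_0+\xi,\ \phi(x_0)+\nabla\phi(x_0)\cdot\xi+A|\xi|^2+s^2\big),\qquad \zeta_0=(0,t_0).
$$
Then $G\in\Pi_{2N}$. At $\zeta_0$ we have $\partial_{\xi_i}G=(\partial_i+\phi_i\partial_y)v$ and $\partial_sG=2t_0\partial_yv$. The vector $X$ differs by $O(\varrho)$ from the normal at $(x_0,\phi(x_0))$. Hence, at this point,
$$
\Gamma(v)\le C\big(N^2G^2+|\nabla G|^2+N^{-2}|\partial_yv|^2\big).
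$$
If $t_0\ge1/N$, the last term is at most $|\partial_sG|^2$. If $t_0<1/N$, then $2\partial_yv=\partial_s^2G(0,s')$ for some $s'\in[0,t_0]$, since $G$ is even in $s$. In both cases $\Gamma(v)$ is bounded by the right side of (4.1) with $j=1$.

The point at which $G(\xi,s)$ evaluates $v$ has coordinates $x=x_0+\xi$ and $t$, with $|s|\le t\le|s|+C|\xi|$. For fixed $\xi$ we have $s\,ds=t\,dt$. Furthermore,
$$
\min(1,N|s|)\le\frac{C|s|\,(1+N|\zeta-\zeta_0|)}{t_0+1/N}.
$$
It follows that, for every $M$,
$$
\Gamma(v)(x_0,t_0)\le\frac{C_MN^{d+2}}{t_0+1/N}\iint\frac{v^2\;t\,dt\,dx}{(1+N|x-x_0|+N|t-t_0|)^M}.
$$
Integrating against $t_0\,dt_0\,dx_0$ gives the unweighted bound. The weighted bound follows in the same way, since $W(x_0,t_0)\le CW(x,t)(1+N|t-t_0|)^4$. For the boundary term, set $t_0=0$ and integrate in $x_0$. The result is at most $CN^4\iint v^2(1+Nt)^{-4}t\,dt\,dx\le CN^2\int v^2W$. ∎

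### 4.2 The normal derivative almost preserves the degree

For $k>0$ define, on polynomials,
$$
\Lambda=\sqrt{k^2+\Delta}:=k\sum_{j\ge0}\binom{1/2}{j}\Big(\frac{\Delta}{k^2}\Big)^j .
$$
The sum is finite on each polynomial. The operator $\Lambda$ commutes with derivatives, and $\Lambda-k$ lowers the degree.

**Proposition 6.** *There is $K=K(\Omega)$ such that, with $k=KN$,*
$$
\|Lp-\Lambda p\|\le CN\|p\|\qquad(p\in\Pi_N).
$$

*Proof.* Let $v(t)=e^{-t\Lambda}p\in\Pi_N$. Then
$$v_{tt}=\Delta v+k^2v.$$
Since $\Lambda-k$ is nilpotent on $\Pi_N$, both $v$ and $v_t$ tend to $0$ as $t\to\infty$. We construct a nondecreasing quadratic functional of $(v,v_t)$, using a multiplier of Rellich–Morawetz type.

Let $B$ bound both $|\operatorname{div}X|$ and the operator norm of $\nabla X$. Put
$$
b=B+1,\quad A=8B+2,\quad f=2-e^{-A\varrho},\quad \lambda=Ae^{-A\varrho},\quad Y=fX,
$$
$$
\mathcal Q=\tfrac12(v_t^2+|\nabla v|^2-k^2v^2)+v_t(fLv+bv),\qquad \ell=v_t^2+k^2v^2-|\nabla v|^2 .
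$$
The equation for $v$ gives $\partial_t\mathcal Q=\operatorname{div}F+\mathcal R$ almost everywhere, where
$$
F=(v_t+fLv+bv)\nabla v+\tfrac12\ell\,Y,\qquad
\mathcal R=(b-\tfrac12\operatorname{div}Y)\,\ell-\sum_{i,j}\partial_iY_j\,\partial_iv\,\partial_jv .
$$
The constants in the next two estimates do not depend on $k$.

*The volume term.* We have $\partial_iY_j=f\partial_iX_j-\lambda X_iX_j$ and $1\le f\le2$. Thus $1\le b-\frac12\operatorname{div}Y\le2B+1+\lambda/2$. Using $0\le A-\lambda\le A^2\varrho$, we get
$$
\mathcal R\ge k^2v^2-\tfrac12(A-\lambda)|\nabla v|^2-\lambda\big(|\nabla v|^2-(Lv)^2\big)\ge k^2v^2-C\Gamma(v). \tag{4.2}
$$

*The flux.* In the collar $|X|=1$, and
$$
F\cdot X=\Big[v_tLv+\tfrac f2\big(v_t^2+(Lv)^2\big)\Big]+\tfrac f2k^2v^2-\tfrac f2\big(|\nabla v|^2-(Lv)^2\big)+bvLv .
$$
The bracket is nonnegative because $f\ge1$. Also $2|vLv|\le N^2v^2+N^{-2}|\nabla v|^2$. Outside the collar, $|\nabla v|^2\le C\Gamma(v)$ and $v_tLv+\frac f2|X|^2v_t^2\ge-\frac12|\nabla v|^2$. So everywhere in $\overline\Omega$,
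$$
F\cdot X\ge\tfrac12|X|^2k^2v^2-C\Gamma(v). \tag{4.3}
$$

*Monotonicity.* Let $\omega=2-(1+N^2\varrho)^{-1}$. Then $1\le\omega\le2$, $\omega=1$ on $\partial\Omega$, and $\nabla\omega=-WX$. By (4.2), (4.3) and Lemma 5,
$$
\begin{aligned}
\frac d{dt}\int_\Omega\omega\mathcal Q&=\int_{\partial\Omega}F\cdot X+\int_\Omega W\,F\cdot X+\int_\Omega\omega\mathcal R\\
&\ge k^2\int_\Omega\big(1+\tfrac12|X|^2W\big)v^2-CN^2\int_\Omega(1+W)v^2 .
\end{aligned}
$$
Since $W$ is bounded outside the collar, the right side is nonnegative for $k=KN$ with $K$ large. Fix such a $K$. As $\int\omega\mathcal Q\to0$ for $t\to\infty$, we conclude that $\int\omega\mathcal Q\le0$ at $t=0$.

Finally, $f^2-1\le C\varrho$, so
$$
2\mathcal Q=(v_t+fLv+bv)^2+|\nabla v|^2-(fLv+bv)^2-k^2v^2\ge(v_t+fLv+bv)^2-C\Gamma(v).
$$
At $t=0$ we have $v=p$ and $v_t=-\Lambda p$. Lemma 5 therefore gives $\|fLp+bp-\Lambda p\|\le CN\|p\|$. It also gives $\|(f-1)Lp\|\le CN\|p\|$, and the proposition follows. ∎

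### 4.3 Conclusion

Let $\tilde u=u-u_N$, with $u_N$ from (2.1) for $l=1$. Put $p=S_N\tilde u$ and $e=\tilde u-p=u-S_Nu$. Since $\Lambda p\perp e$,
$$
\|e\|_\partial^2=\int_\Omega e^2\operatorname{div}X+2\langle L\tilde u,e\rangle-2\langle(L-\Lambda)p,e\rangle
\le C\|e\|\big(\|\tilde u\|_1+N\|\tilde u\|\big)\le C\|e\|\|u\|_1 .
$$
This is (1.3), and (1.2) follows as before.

Estimate (3.2) also holds under (C). Indeed, for $p\in V_N$ we have $\langle\Lambda p,p\rangle=k\|p\|^2$, hence $\langle Lp,p\rangle\le CN\|p\|^2$.

## 5. Lower bounds

Assume (S) or (C).

**Lemma 7.** *For $n\ge1$ and $p\in V_n$ there is $u\in\Pi_n$ with $P_nu=p$ and $\|u\|_l\le C_ln^l\|p\|$ for all $l\ge0$.*

*Proof.* Under (S), take $\phi\in C_c^\infty(B(0,\rho))$ with integral $1$. Put $t=n/(n+1)$ and
$$
u(x)=t^{-n}\int p\big(tx+(1-t)y\big)\phi(y)\,dy .
$$
Then $u$ and $p$ have the same leading homogeneous part. The maps $x\mapsto tx+(1-t)y$ send $\Omega$ into itself, and $t^{-n}\le3$. Each derivative in $x$ can be moved onto $\phi$ at the cost of a factor $t/(1-t)=n$.

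Under (C), use Proposition 6 with $N=n$. Since $\langle Lq,q\rangle\ge-C\|q\|^2$, we have $\langle\Lambda q,q\rangle\ge-Cn\|q\|^2$ on $\Pi_n$. Hence $\|e^{-t\Lambda/n}\|\le C$ on $\Pi_n$ for $0\le t\le1$. Choose $\phi\in C_c^\infty(0,1)$ with $\int\phi(t)e^{-Kt}dt=1$, and put
$$u=\int\phi(t)e^{-t\Lambda/n}p\,dt.$$
Then $P_nu=p$, and integration by parts in $t$ gives $\|\Lambda^ju\|\le C_jn^j\|p\|$. Lemma 5 and Proposition 6 give $\|\nabla q\|\le C(\|\Lambda q\|+n\|q\|)$ on $\Pi_n$. As $\Lambda$ commutes with derivatives, iteration yields $\|u\|_l\le C\sum_{j\le l}n^{l-j}\|\Lambda^ju\|$. ∎

Take $n=N+1$ in Lemma 7, so that $u-S_Nu=p$. By (2.4), $\|p\|_\partial\ge c\sqrt n\|p\|$. Hence $\mathcal T_N(l)\ge cN^{1/2-l}$.

Now fix $r$ and let $M_n=\sup_{0\ne p\in V_n}\|p\|_r/\|p\|$. The same choice gives $M_{N+1}\le CN^l\mathcal E_N(l,r)$. Taking $n=N+2$ instead, we have $p=(u-S_Nu)-P_{N+1}u$. Therefore
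$$
M_{N+1}+M_{N+2}\le CN^l\,\mathcal E_N(l,r). \tag{5.1}
$$

To bound $M_n$ from below, fix a large integer $m$. Define the polynomial $g_n$, of degree $m(n-1)$, by
$$
g_n(\sin^2\theta)=\Big(\frac{\sin n\theta}{n\sin\theta}\Big)^{2m}.
$$
Then $0\le g_n(s)\le\min(1,(n^2s)^{-m})$ on $[0,1]$. Also $g_n(s/n^2)\to(\sin\sqrt s/\sqrt s)^{2m}$ locally uniformly in $\mathbb C$. No Taylor coefficient of the limit vanishes, since all are positive after $s\mapsto-s$. So there is $\eta>0$ such that, for large $n$ and $j\le r$,
$$
|g_n^{(j)}(s)|\asymp n^{2j}\qquad(0\le s\le\eta^2n^{-2}). \tag{5.2}
$$

**Proof of Theorem 1(b).** Scale so that $\sup_\Omega|x|=1$. Let $\mu(s)$ be the measure of $\{x\in\Omega:1-|x|^2<s\}$. The cone condition gives $\mu(s)\ge cs^d$ for $s\le1$, so $\mu(s)/s^{d+1}\to\infty$ as $s\to0$. Hence there are arbitrarily small $s_0$ with
$$\mu(s)\le(s/s_0)^{d+1}\mu(s_0)\qquad\text{for all } s\ge s_0.$$

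For such $s_0$ put $n=\lfloor\eta s_0^{-1/2}\rfloor$ and $q=g_n(1-|x|^2)$. Summing over dyadic layers gives $\|q\|^2\le C\mu(s_0)$. For $|a|=r$,
$$
\partial^aq=(-2)^rx^ag_n^{(r)}(1-|x|^2)+\sum_{j<r}c_{a,j}(x)\,g_n^{(j)}(1-|x|^2), \tag{5.3}
$$
with polynomials $c_{a,j}$ independent of $n$. By (5.2), $\|q\|_r^2\ge cn^{4r}\mu(s_0)$.

Expanding $q=\sum_jP_jq$ and using the Cauchy–Schwarz inequality, we obtain $\sum_{j\le2mn}M_j^2\ge cn^{4r}$ for arbitrarily large $n$. Thus $\limsup_j j^{1/2-2r}M_j>0$, and (5.1) finishes the proof. ∎

**Proof of Theorem 1(c).** We first choose the origin at a boundary point with interior and exterior tangent balls, in such a way that
$$
x\cdot\nu(x)\le C|x|^2\qquad\text{for almost every }x\in\partial\Omega. \tag{5.4}
$$
Any point near which the boundary is $C^{1,1}$ will do. If $\Omega$ is convex, take a point touched by an inscribed ball of radius $b$, and let $\nu_0$ be the normal there. Since the ball lies on one side of the tangent plane at $x$, and since $x\cdot\nu_0\le0$,
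$$\tfrac b2|\nu-\nu_0|^2\le x\cdot\nu\le|x||\nu-\nu_0|.$$
This gives (5.4). Let the $x_d$-axis point along the inward normal at $0$.

Let $n$ be large. Let $k_j\in\Pi_n$ represent the functional $\ell_j(q)=\partial_d^jq(0)$ on $\Pi_n$. We need two estimates:
$$
|q(0)|\le Cn^{(d+1)/2}\|q\|\quad(q\in\Pi_{n+1}),\qquad\quad\|k_r\|\ge cn^{2r+(d+1)/2}. \tag{5.5}
$$

For the first, work on the interior ball. The sum of the squares of an orthonormal basis of its space $V_j$ is constant on the sphere. By (2.4), applied about the centre, the constant is $O((j+1)^d)$. Now sum over $j\le n+1$.

For the second, let $B(-be_d,b)$ be an exterior ball, and test with
$$q=g_{n'}\big(\kappa(2bx_d+|x|^2)\big)\,g_{n'}(\kappa|x|^2),\qquad n'=\lfloor n/(4m)\rfloor.$$
Here $\kappa$ is so small that both arguments lie in $[0,1]$ on $\Omega$. Polar coordinates about $-be_d$ give $\|q\|^2\le Cn^{-2}n^{1-d}$. By (5.2), $|\ell_r(q)|\ge cn^{2r}$, because the $j$-th derivatives of the second factor at $0$ are $O(n^j)$. This proves (5.5).

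Since $\ell_r(Eq)=r\ell_r(q)$, identity (2.3) and (5.4) give
$$
(d+2r)\|k_r\|^2=\int_{\partial\Omega}k_r^2\,x\cdot\nu\le C\sum_i\|x_ik_r\|_\partial^2 . \tag{5.6}
$$
Put $z_i=x_ik_r-r\delta_{id}k_{r-1}\in\Pi_{n+1}$. Using $\ell_r(x_iq)=r\delta_{id}\ell_{r-1}(q)$, we find
$$
\langle z_i,p\rangle=\begin{cases}0,&p\in\Pi_{n-1},\\-\ell_r(P_{n+1}(x_ip)),&p\in V_n,\\ \ell_r(P_n(x_ip)),&p\in V_{n+1}.\end{cases}
$$
So $z_i\in V_n\oplus V_{n+1}$, and $\|z_i\|\le Cn^{(d+1)/2}(M_n+M_{n+1})$ by (5.5). Also $\|k_{r-1}\|_\partial\le Cn^{2r-1+(d+1)/2}$ by (2.2) and (5.5). Apply (3.2) to the two components of $z_i$ and substitute in (5.6). We get
$$
cn^{2r}\le Cn^{2r-1}+C\sqrt n\,(M_n+M_{n+1}).
$$
Thus $M_n+M_{n+1}\ge cn^{2r-1/2}$ for large $n$, and (5.1) applies. The finitely many remaining values of $\mathcal E_N(l,r)$ are positive. ∎

## 6. The counterexample: proof of Theorem 2(b)

We construct domains on which a displacement of the boundary of size about $N^{-2}$ changes $S_Nu$ substantially, for a function $u$ of frequency about $N$. This forces $\nabla S_Nu$ to be large on an intermediate domain. Functions in this section are complex-valued, which does not affect the operator norms.

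Fix $0<\sigma<1/20$ and an integer $J\ge1/\sigma$. Put $\gamma=2-\sigma$, $\beta=\pi\sigma/4$ and $k=J+1$.

### 6.1 Two peak polynomials

For odd $n$ let
$$
B_n(\zeta)=\frac{\sin(n\arcsin\zeta)}{n\zeta},\qquad G_n(\zeta)=\prod_{j=1}^n\big(1-(n/j)^\gamma\zeta\big).
$$
Both are polynomials of degree at most $n$ with value $1$ at $0$. Clearly
$$
|B_n(\zeta)|\le C(1+n|\zeta|)^{-1}e^{Cn|\operatorname{Im}\zeta|}\qquad(|\zeta|\le1/2). \tag{6.1}
$$
We also have
$$
|G_n(\zeta)|\le e^{Cn|\zeta|^{1/\gamma}}\quad(\zeta\in\mathbb C),\qquad
|G_n(\zeta)|\le Ce^{-cn|\zeta|^{1/\gamma}}\quad(|\arg\zeta|\le\beta,\ |\zeta|\le c). \tag{6.2}
$$
To see this, put $s=n|\zeta|^{1/\gamma}$. The first bound follows from $\sum_j\log(1+(s/j)^\gamma)\le s\int_0^\infty\log(1+t^{-\gamma})\,dt$. For the second, let $\varphi(t)=\log|1-e^{i\beta}t^{-\gamma}|$. This function decreases and then increases by a finite amount. So, for $|\arg\zeta|\le\beta$,
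$$
\log|G_n(\zeta)|\le\sum_{j\le n}\varphi(j/s)\le s\int_0^{|\zeta|^{-1/\gamma}}\varphi+C .
$$
It remains to note that $\int_0^\infty\varphi=\pi\cos\big((\pi-\beta)/\gamma\big)/\sin(\pi/\gamma)<0$.

### 6.2 The domains

Let
$$
A=\{z\in\mathbb C^2:|z|<1,\ |z_1|>\tfrac12\},\qquad T=\{\lambda\in\mathbb C:0<|\lambda|<1,\ |\arg\lambda|<\beta/3\}.
$$
For a Lipschitz function $h:\mathbb C^2\to\mathbb R$ define
$$
\Omega_h=\{(z,w)\in A\times\mathbb C:\ z_1^{-k}w-h(z)\in T\}\subset\mathbb R^6 .
$$
This is a bounded Lipschitz domain. Indeed, in the smooth coordinates $(z,\lambda)=(z,z_1^{-k}w)$ it is a Lipschitz shear of $A\times T$. If $v_A$ and $v_T$ are strictly inward directions for $A$ and $T$ near a point, and $t>0$ is small in terms of the Lipschitz constant of $h$, then a narrow cone about $(tv_A,v_T)$ consists of inward directions. The cone condition is uniform when $h$ and its Lipschitz constant stay bounded.

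Choose $\xi_i=(\cos t_i,\sin t_i)$ with $t_i$ strictly decreasing to $0$. Take $t_1$ so small that each linear function $a=z\cdot\xi_i$ satisfies
$$
\tfrac13\le|a|\le1,\qquad|\arg(z_1/a)^k|\le\beta/3\qquad\text{on }A.
$$
On $\overline A$, equality $|a|=1$ holds only on the circle $\{e^{i\theta}\xi_i\}$. Choose pairwise disjoint open neighbourhoods $U_i\subset\mathbb C^2$ of these circles.

**Lemma 8.** *Let $h$ be Lipschitz and vanish on $U_i$. For every sufficiently large $N$ there are a $2$-Lipschitz function $\tilde h$ supported in $U_i$, with $|\tilde h|\le N^{-\sigma}$, and a function $u\in C^\infty(\mathbb R^6)$, such that*
$$
\|u\|_{H^j(A\times\mathbb C)}\le C_jN^{j+(j+1)\sigma}\quad(j\ge0),\qquad
\|\nabla S_Nu\|\ge2N^{2-8\sigma}\quad\text{on }\Omega_{h+\tilde h}.
$$
*The constants $C_j$ do not depend on $i$, $h$ or $N$.*

*Proof.* Write $\xi=\xi_i$, $a=z\cdot\xi$ and $w=w_1+iw_2$. Constants other than $C_j$ may depend on $i$ and $h$. Choose $\delta>0$ and $\vartheta\in C_c^\infty(U_i)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $A'=\{z\in A:|a|>1-\delta\}$. Put
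$$
\eta=N^{-\sigma},\qquad m=\lceil N^{2\sigma}\rceil,\qquad\tau_*=N^{-\gamma(1-3\sigma)} .
$$
For $0\le\tau\le\tau_*$ let
$$\tilde h_\tau=-(\eta-|z-\xi|)_++\tau\vartheta,\qquad \Omega(\tau)=\Omega_{h+\tilde h_\tau}.$$
For large $N$, each $\tilde h_\tau$ has the required support and bounds. The first term of $\tilde h_\tau$ puts the edge $\{w=0\}$ inside the domain near $z=\xi$. The second pulls the domain away from this edge along the rest of the circle.

*Step 1: the function $u$.* Let $\chi_0$ be a smooth even cutoff with values in $[0,1]$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Let $\mathcal K$ be a real Schwartz function with $\int\mathcal K(\theta)e^{it\theta}d\theta=1$ for $|t|\le1$. Define $\psi_1\in C_c^\infty(-1,1)$ by
$$
\int\psi_1f=\int N\mathcal K(N\theta)\chi_0(\theta)f(\sin\theta)\,d\theta .
$$
Then $\|\psi_1\|_{L^1}\le C$ and $\|\psi_1\|_{H^j}\le C_jN^{j+1/2}$. For polynomials $f$ of degree at most $N$,
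$$\int\psi_1f=f(0)+O(N^{-\infty})\sup_{[-1,1]}|f|.$$
Here $O(N^{-\infty})$ means $O(N^{-M})$ for every $M$. Put
$$
\chi(z)=\chi_0\Big(\frac{|z-\xi|}\eta\Big),\qquad
u=a^{N+m}\chi(z)\prod_{j=1,2}\frac1{c_0\eta}\psi_1\Big(\frac{w_j}{c_0\eta}\Big).
$$
On $\operatorname{supp}\chi$ we have $-\eta\le h+\tilde h_\tau\le-\eta/4$. So for a small $c_0=c_0(k,\beta)$, the set $(A\cap\operatorname{supp}\chi)\times[-c_0\eta,c_0\eta]^2$ lies in every $\Omega(\tau)$. Since $\int_A|a|^N\le CN^{-2}$, we have $\|u\|_{H^j(A\times\mathbb C)}\le C_jN^{-1}(N/\eta)^{j+1}$, as required.

The functional $q\mapsto\int_{\Omega(\tau)}q\bar u$ on $\Pi_N$ does not depend on $\tau$, and
$$
\int_{\Omega(\tau)} q\bar u=\int_{A'}q(z,0)\,\bar a^{N+m}\chi\,dz+O(N^{-\infty})\sup_{\Omega(\tau)}|q| . \tag{6.3}
$$
Let $\Phi(\tau)$ be its norm with respect to $L^2(\Omega(\tau))$. Thus $\Phi(\tau)=\|S_Nu\|$, computed on $\Omega(\tau)$.

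*Step 2: $\Phi(0)=O(N^{-\infty})$.* Let $q\in\Pi_N$ have norm $1$ on $\Omega(0)$. By the uniform cone condition and Nikolskii's inequality, $\sup_{\Omega(0)}|q|\le N^C$. The set $A'\times\{0\}$ lies in $\overline{\Omega(0)}$.

Along each circle $\theta\mapsto e^{i\theta}z$ in $A'$, the function $q(z,0)\bar a^{N+m}$ has only frequencies $\le-m$. The $j$-th Fourier coefficient of $\chi$ along the circle is $O((|j|\eta)^{-M})$ for every $M$. Since $m\eta\ge N^\sigma$, the claim follows from (6.3).

*Step 3: $\Phi(\tau_*)\ge c\eta$.* Let $n$ be the largest odd integer not exceeding $N/(12J)$. For a small constant $\kappa>0$, put
$$
\Psi=1-(1-1/a)^{2J},\qquad\zeta=\kappa\,(2-a-1/a)^Ja^{-k}w,
$$
$$
q=a^N(a\Psi)^m\,G_n(\zeta)\,B_n(\kappa\Psi w_1)\,B_n(\kappa\Psi w_2).
$$
Each of $a\Psi$, $\zeta$, $\Psi w_1$ and $\Psi w_2$ is a polynomial of degree at most $2J+1$ in $1/a$, $w_1/a$ and $w_2/a$. Since $(2J+1)(m+3n)\le N$ for large $N$, we have $q\in\Pi_N$.

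Put $D=|1-a|^{2J}$. On $\Omega(\tau_*)$, with constants independent of $\kappa$,
$$
|\Psi-1|\le CD,\qquad|\zeta|\asymp\kappa D|w|,\qquad|\operatorname{Im}(\kappa\Psi w_j)|\le C|\zeta| .
$$
By (6.1), the two factors $B_n$ together are at most $Ce^{C'n|\zeta|}\prod_j(1+\kappa n|\Psi w_j|)^{-1}$. We claim that
$$
|a|^{N/2}\,|\Psi|^m\,|G_n(\zeta)|\,e^{(C'+1)n|\zeta|}\le C\qquad\text{on }\Omega(\tau_*). \tag{6.4}
$$

Fix $H\ge2/\delta$ so large that $|1-a|>H(1-|a|)$ implies $|\arg(2-a-1/a)^J|\le\beta/3$. This is possible because $2-a-1/a=4\sin^2\big((\theta-i\log|a|)/2\big)$, where $\theta=\arg a\in[-\pi,\pi]$. Next take $\kappa$ small, and then $N$ large. By (6.2), the last three factors in (6.4) have product at most $\exp(CmD+Cn|\zeta|^{1/\gamma})$. There are three cases.

1. Suppose $|1-a|\le H(1-|a|)$. Then this exponent is at most $C(m+\kappa^{1/\gamma}N)(1-|a|)\le\frac N2(1-|a|)$. The factor $|a|^{N/2}$ absorbs it.
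2. Suppose $|1-a|\le\eta$. Then $D\le D^{1/\gamma}\le\eta^J\le1/N$, so the exponent is bounded.
3. Otherwise $z\in A'$ and $|z-\xi|>\eta$, so $z_1^{-k}w\in\tau_*+T$. Hence $|\arg\zeta|\le\beta$ and $|w|\ge c\tau_*$. By (6.2), $|G_n(\zeta)|\le Ce^{-cn|\zeta|^{1/\gamma}}$. Half of this decay absorbs $e^{(C'+1)n|\zeta|}$, because $\kappa$ is small. The other half absorbs $|\Psi|^m\le e^{CmD}$, because $n|\zeta|^{1/\gamma}\ge c_\kappa N^{3\sigma}D$ and $m=o(N^{3\sigma})$.

This proves (6.4). Since $|\Psi|+CD\ge1$, it follows that
$$
|q|\le C|a|^{N/2}e^{-n|\zeta|}\prod_j(1+\kappa n|\Psi w_j|)^{-1}\le C|a|^{N/2}\prod_j(1+N|w_j|)^{-1}.
$$
Thus $\|q\|\le CN^{-2}$ on $\Omega(\tau_*)$.

On the other hand, $q(z,0)=a^{N+m}\Psi^m$, and $\Psi^m=1+o(1)$ on $\operatorname{supp}\chi$. The part of $A$ where $|a|>1-1/N$ and $|\arg a|<\eta/8$ has measure at least $c\eta N^{-2}$, and $\chi=1$ there. So (6.3) gives $|\int q\bar u|\ge c\eta N^{-2}$. This completes Step 3.

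*Step 4: variation of the domain.* The domains $\Omega(\tau)$ are transported by the divergence-free field $Z=(0,z_1^k\vartheta(z))$, and $|Z|\le1$. Let $p_\tau$ be the projection $S_Nu$ on $\Omega(\tau)$. In a fixed basis of $\Pi_N$, $\Phi^2$ is the quadratic form of the inverse Gram matrix, evaluated at a fixed vector. Differentiating it gives
$$
(\Phi^2)'(\tau)=-\int_{\Omega(\tau)}Z\cdot\nabla|p_\tau|^2 .
$$
Hence $|\Phi'(\tau)|\le\|\nabla p_\tau\|$. By Steps 2 and 3, some $\tau$ satisfies
$$\|\nabla p_\tau\|\ge c\eta/\tau_*=cN^{2-8\sigma+3\sigma^2}.$$
Take $\tilde h=\tilde h_\tau$. ∎

### 6.3 One domain for infinitely many degrees

Start with $h=0$ and apply Lemma 8 for $i=1,2,\dots$ in turn. This gives degrees $N_i$, perturbations $\tilde h_i$ and functions $u_i$.

For fixed $N$ and $u$, the quantity $\|\nabla S_Nu\|$ on $\Omega_h$ depends continuously on $h$ in the uniform norm. So if the $N_i$ grow fast enough, the later perturbations reduce each lower bound by a factor of at most $2$. The supports are disjoint, so $h=\sum_i\tilde h_i$ is $2$-Lipschitz. On the Lipschitz domain $\Omega_h$, with $N=N_i$, $u=u_i$ and $p=S_Nu$, we have
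$$
\|p\|\le CN^\sigma,\qquad\|p\|_1\ge N^{2-8\sigma},\qquad\|u\|_j\le C_jN^{(1+2\sigma)j}\quad(j\ge1).
$$
The interpolation inequality $\|p\|_1^r\le C\|p\|^{r-1}\|p\|_r$ gives $\|p\|_r\ge cN^{(2-9\sigma)r}$, which dominates $\|u\|_r$. Lemma 4 with $r=1$ then gives $\|u-p\|_\partial\ge cN^{1-8\sigma}$. Therefore, for large $i$,
$$
\mathcal E_N(l,r)\ge cN^{2r-l-11l\sigma},\qquad\mathcal T_N(l)\ge cN^{1-l-11l\sigma}.
$$
Choosing $\sigma<\varepsilon/(11l)$ proves Theorem 2(b). ∎

## 7. Dunkl weights: proof of Theorem 3

It suffices to consider polynomials. In this section $\|\cdot\|$, $\|\cdot\|_m$, $S_N$ and $V_n$ refer to $w_\alpha$ and the Dunkl operators. For a general parameter $s$, write $\langle\cdot,\cdot\rangle_{(s)}$, $\|\cdot\|_{(s)}$ and $V_n^{(s)}$ for the objects belonging to $w_s$. Put $\lambda_s=2s+d+2\sum_v\kappa_v$.

We use the following standard facts [DX]. The $D_j$ commute and are homogeneous of degree $-1$, so $D_jE=(E+1)D_j$. They obey the product rule when one factor is radial. Also $x\cdot D=E+R$, where $Rf=\sum_v\kappa_v(f-f\circ\sigma_v)$. The operator $R$ is bounded, is self-adjoint, and commutes with $E$. For $s>0$,
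$$
\langle D_jf,g\rangle_{(s)}+\langle f,D_jg\rangle_{(s)}=2s\langle x_jf,g\rangle_{(s-1)}, \tag{7.1}
$$
$$
\int\big((E+\lambda_s)f\big)\,w_s=2s\int f\,w_{s-1}. \tag{7.2}
$$
Identity (7.1) is Dunkl integration by parts; for $\mathbb Z_2^d$ with negative multiplicities it is [BF, Prop. 3.3]. Identity (7.2) is radial integration by parts.

**Jackson's inequality.** Let $\mathcal L=-\sum_jD_j^2+E^2+\lambda_\alpha E$. For $\alpha>0$, (7.1) and (7.2) give
$$
\langle\mathcal Lf,g\rangle=\langle Df,Dg\rangle-\langle Ef,Eg\rangle-\int\big((E+\lambda_\alpha)(gRf)\big)\,w_\alpha . \tag{7.3}
$$
Both sides are analytic in $\alpha$, so (7.3) holds for all $\alpha>-1$. The right side is symmetric in $f$ and $g$. This recovers the known fact that $\mathcal L=n(n+\lambda_\alpha)$ on $V_n$.

From $E=x\cdot D-R$ we get $\|Ef\|_m\le C\|f\|_{m+1}$. Hence $\|\mathcal Lf\|_m\le C\|f\|_{m+2}$, and (7.3) gives $|\langle\mathcal Lf,f\rangle|\le C\|f\|_1^2$. Therefore $|\langle\mathcal L^lf,f\rangle|\le C\|f\|_l^2$, and so
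$$
\|f-S_Nf\|\le C(N+1)^{-l}\|f\|_l. \tag{7.4}
$$

**Lemma 7 remains true.** By (7.3), $\|Df\|\le C(\|Ef\|+n\|f\|)$ on $\Pi_n$. Iterating gives $\|f\|_l\le C\sum_{j\le l}n^{l-j}\|E^jf\|$ there. For $p\in V_n$ put
$$
u(x)=\int\phi(t)\,p(e^{-t/n}x)\,dt,\qquad\phi\in C_c^\infty(0,1),\quad\int\phi(t)e^{-t}dt=1 .
$$
Then $P_nu=p$, and integration by parts in $t$ gives
$$\|E^ju\|^2\le C_jn^{2j}\int_0^1\|p(e^{-t/n}\,\cdot)\|^2dt.$$
The last integral is at most $C\|p\|^2$. To see this, change variables and use
$$
\int_0^1(1-e^{2t/n}|y|^2)_+^\alpha\,dt\le C(1-|y|^2)^\alpha,
$$
where $s_+^\alpha=0$ for $s\le0$. This is obvious for $\alpha\ge0$. For $\alpha<0$ it follows from the fact that the average of $(b-\tau)_+^\alpha$ over any interval $0\le\tau\le\tau_1$ is at most $b^\alpha/(\alpha+1)$. Thus $\|u\|_l\le C_ln^l\|p\|$.

**Upper bound.** This step follows [F2, BF]. Let $e=u-S_Nu$ and $y_j=S_ND_je$. By (7.1), $D_je$ is $w_{\alpha+1}$-orthogonal to $\Pi_{N-1}$. It is therefore the error of the $w_{\alpha+1}$-projection of $D_ju$ onto $\Pi_{N-1}$. Also $D_je-y_j=(I-S_N)D_ju$ is $w_{\alpha+1}$-orthogonal to $\Pi_{N-2}$. Using $w_{\alpha+1}\le w_\alpha$, we get
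$$
y_j\in V_{N-1}^{(\alpha+1)}\oplus V_N^{(\alpha+1)},\qquad
\|y_j\|_{(\alpha+1)}\le2\|(I-S_{N-1})D_ju\|\le CN^{1-l}\|u\|_l .
$$
Identity (7.2) with $f=p^2$ gives $\|p\|^2\le C(n+1)\|p\|_{(\alpha+1)}^2$ for $p\in V_n^{(\alpha+1)}$. Hence $\|y_j\|\le CN^{3/2-l}\|u\|_l$. With (7.4) and the analogue of (2.5), this proves the case $r=1$.

Apply the case $r=l=1$, with $N=n-1$, to the function of Lemma 7. It gives $\|p\|_1\le Cn^{3/2}\|p\|$ on $V_n$. By the Cauchy–Schwarz inequality, $\|q\|_1\le CN^2\|q\|$ on $\Pi_N$. So $\|y_j\|_{r-1}\le CN^{2r-1/2-l}\|u\|_l$, and induction on $r$ using (2.5) gives the upper bound.

**Lower bound.** Lemma 7 gives (5.1). Formula (5.3) holds with $D^a$ in place of $\partial^a$, by the product rule for radial factors. The $w_\alpha$-measure of $\{1-|x|^2<s\}$ is comparable to $s^{\alpha+1}$. Hence the proof of Theorem 1(b) applies, with $2m>\alpha+1$. ∎
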